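\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbf{E}^{+}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hP}{\hat{P}}

\begin{document}

\title[Diameter graphs and Reuleaux polyhedra]{Diameter graphs in three dimensions and deformations of Reuleaux polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Diameter graph, Reuleaux polyhedron, Ball polytope, Realization space, Quadrangulation}
\subjclass[2020]{Primary 52C10; Secondary 52B10, 52C25, 05C10}

\begin{abstract}
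The diameter graph of a finite subset of $\R^3$ joins the pairs of points at maximal distance. We prove that a graph with at least one edge arises in this way if and only if it can be embedded in the projective plane so that its one-sided cycles are exactly its odd cycles. We also prove the conjecture of Montejano, Pauli, Raggi and Rold\'an-Pensado that every strongly involutive polyhedral graph is the graph of a Reuleaux polyhedron. Up to congruence, the Reuleaux polyhedra of a given type with $n$ vertices form a connected manifold of dimension $n-4$, and one of them has all the symmetries of the type.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Graphs are finite and simple unless we say otherwise. Let $V$ be a finite subset of $\R^3$ of diameter $1$. The \emph{diameter graph} of $V$ has vertex set $V$, and two points are adjacent when their distance equals $1$. An abstract graph is a \emph{diameter graph in $\R^3$} if it is isomorphic to the diameter graph of such a set. Thus distinct vertices must be placed at distinct points, and nonadjacent ones at distance less than $1$.

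Write $B(v)$ for the closed unit ball with center $v$ and $S(v)$ for its boundary. The \emph{ball polytope} of a finite set $V\subset\R^3$ is
\[ B(V)=\bigcap_{v\in V}B(v). \]
Its \emph{facets} are the sets $F_v=B(V)\cap S(v)$, its \emph{vertices} are the points lying on at least three facets, and its \emph{edges} are the circular arcs along which two facets meet. It is a \emph{Reuleaux polyhedron} if its set of vertices is $V$ itself and its vertices and edges form a $3$--connected graph. The first example is the Reuleaux tetrahedron.

V\'azsonyi conjectured that a diameter graph in $\R^3$ with $n$ vertices has at most $2n-2$ edges (see Erd\H{o}s \cite{Erdos}), and Gr\"unbaum \cite{Grunbaum}, Heppes \cite{Heppes} and Straszewicz \cite{Str} proved it. Dol'nikov \cite{Dol} showed that any two odd cycles of such a graph meet. Swanepoel \cite{Swa} embedded these graphs in the projective plane $\RP$, and Perlstein and Pinchasi \cite{PP} drew them as generalized thrackles. Kupitz, Martini and Perles \cite{KMP} described the sets with $2n-2$ diameters in terms of their ball polytopes, and Lopez-Campos, Oliveros and Ram\'irez Alfons\'in \cite{LOR} related Reuleaux polyhedra to Borsuk's partition problem. Montejano and Rold\'an-Pensado \cite{MR} constructed bodies of constant width from Reuleaux polyhedra. These works start from a set of points. We study the converse problem, in which the graph is given.

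\begin{definition}
An embedding of a graph in $\RP$ is a \emph{parity embedding} if every cycle of odd length is one-sided and every cycle of even length is two-sided.
\end{definition}

\begin{definition}
Let $M$ be a $3$--connected graph embedded in the sphere, and let $\sigma$ be a bijection from its vertices to its faces. The pair $(M,\sigma)$ is \emph{strongly involutive} if, for all vertices $v$ and $w$,
\[ v\notin\sigma(v) \qquad\text{and}\qquad v\in\sigma(w)\Leftrightarrow w\in\sigma(v). \]
A Reuleaux polyhedron \emph{of type} $(M,\sigma)$ is one whose graph is identified with $M$ in such a way that $F_v$ is the face $\sigma(v)$ for each $v$.
\end{definition}

Every Reuleaux polyhedron has a strongly involutive type. The following two statements are consequences of our main result, Theorem \ref{thm:main}.

\begin{corollary}\label{cor:diameter}
A graph with at least one edge is a diameter graph in $\R^3$ if and only if it has a parity embedding in $\RP$. The diameter graphs in $\R^3$ with $n$ vertices and $2n-2$ edges are exactly the nonbipartite quadrangulations of $\RP$ with $n$ vertices.
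\end{corollary}

The necessity of the condition is due to Swanepoel \cite{Swa}; our contribution is its sufficiency. In particular, a bipartite graph with an edge is a diameter graph in $\R^3$ exactly when it is planar.

\begin{corollary}\label{cor:Reuleaux}
Let $(M,\sigma)$ be strongly involutive with $n$ vertices. Then there is a Reuleaux polyhedron of type $(M,\sigma)$. The congruence classes of these polyhedra form a connected manifold of dimension $n-4$ with the mod $2$ homology of a point.
\end{corollary}

The existence statement was conjectured by Montejano, Pauli, Raggi and Rold\'an-Pensado \cite{MPRR}. They found numerical realizations for $n\leq14$. For general $n$ they obtained a degenerate realization, in which all the vertices are sent to the four vertices of a regular tetrahedron. Bracho, Montejano, Pauli and Ram\'irez Alfons\'in \cite{BMPR} showed how to generate the strongly involutive graphs combinatorially. Almohammad, L\'angi and Nasz\'odi \cite{ALN} realized every $3$--connected planar graph by a ball polytope, without requiring the vertices to be the centers. To our knowledge these are the closest earlier results.

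Our method comes from the work of Choi and Lee \cite{CL} on Coxeter orbifolds. They view the equations of a hyperbolic polytope, with one vector for each facet, as the symmetric case of Vinberg's equations, with two vectors for each facet. At a symmetric solution they split the Jacobian matrix of the larger system. One part is controlled by Weil rigidity, and the other is made block triangular by an ordering in which each facet is orthogonal to few later ones. Diameters are also orthogonality relations, between spheres of radius $1/\sqrt2$. We double the unknowns in the same way and use the same kind of ordering. Here, however, information passes from the doubled system to the symmetric one. A reduction in the manner of Steinitz shows that the solutions of the doubled system form a cell, and Smith theory then produces the symmetric solutions.

The method also yields an analogue of Mani's theorem \cite{Mani} on symmetries of convex polyhedra.

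\begin{theorem}\label{thm:symmetry}
Let $G$ be a nonbipartite quadrangulation of $\RP$. Then $G$ is the diameter graph of a subset of $\R^3$ on which every automorphism of $G$ permuting the faces is induced by an isometry. Likewise, every strongly involutive $(M,\sigma)$ is the type of a Reuleaux polyhedron on which every automorphism of $M$ commuting with $\sigma$ is induced by an isometry.
\end{theorem}

We determine only the mod $2$ homology of the manifold in Corollary \ref{cor:Reuleaux}, and leave the following open.

\begin{question}
Is this manifold always homeomorphic to $\R^{n-4}$?
\end{question}

Section \ref{s:prelim} collects background. Section \ref{subs:notation} fixes notation, Section \ref{subs:classical} states the theorems of Steinitz and Smith, and Section \ref{subs:balls} describes intersections of unit balls.

Section \ref{s:spaces} treats the doubled problem. We define its realization spaces in Section \ref{subs:spaces} and prove that they are cells in Section \ref{subs:moves}.

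Section \ref{s:symmetric} treats the symmetric solutions. We compare the two systems of equations in Section \ref{subs:equations}, state the main theorem in Section \ref{subs:main}, and compute ranks by an ordering in Section \ref{subs:lemma}. Sections \ref{subs:proof} and \ref{subs:corollaries} prove the main theorem and the corollaries.

Section \ref{s:examples} proves Theorem \ref{thm:symmetry} and gives two examples marking the limits of our results.

\section{Preliminary}\label{s:prelim}

This section contains the facts on embedded graphs, group actions and ball polytopes that we need.

\subsection{Notation}\label{subs:notation}

A \emph{plane graph} is a graph embedded in the oriented sphere $\Sp$. A connected plane graph is determined, up to orientation preserving homeomorphism, by its \emph{rotation system}, ie the counterclockwise cyclic order of the edges at each vertex. We write $e(G)$ for the number of edges of a graph $G$.

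A \emph{quadrangulation} of a closed surface is an embedded graph each of whose faces is a disk bounded by a cycle of length $4$. All its degrees are at least $2$. A quadrangulation of $\Sp$ with $N$ vertices is bipartite and has $2N-4$ edges. Conversely, a bipartite plane graph with $N\geq4$ vertices and $2N-4$ edges is a quadrangulation. A quadrangulation of $\RP$ with $n$ vertices has $2n-2$ edges.

The \emph{radial graph} of a regular cell decomposition of $\Sp$ is obtained by joining an interior point of each $2$--cell to the $0$--cells on its boundary. It is a quadrangulation with one face for each $1$--cell. Together with its two color classes, it determines the decomposition.

The \emph{double} of a graph $G$ has a black vertex $v^+$ and a white vertex $v^-$ for each vertex $v$ of $G$, and edges $v^+w^-$ and $w^+v^-$ for each edge $vw$. Note that $v^+$ is not adjacent to $v^-$. A double cover of a graph is determined by the cycles that lift to it. Hence an embedding $G\subset\RP$ is a parity embedding if and only if its preimage in $\Sp$ is the double of $G$, with the deck transformation $\tau$ exchanging $v^+$ and $v^-$. The map $\tau$ reverses the orientation of $\Sp$.

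A nonbipartite quadrangulation of $\RP$ is a parity embedding. Indeed, length modulo $2$ vanishes on the boundaries of the faces, so it defines a homomorphism $\pi_1(\RP)\to\Z/2$, and this homomorphism is nonzero.

We denote by $\E$ the group of orientation preserving isometries of $\R^3$.

\subsection{The theorems of Steinitz and Smith}\label{subs:classical}

Let $H$ be a quadrangulation of $\Sp$ with no vertex of degree $2$. Let $v$ be a vertex of degree $3$, with neighbors $a_1,a_2,a_3$ and faces $va_ic_ia_{i+1}$, the indices being taken modulo $3$. If $c_{i-1}=c_i$, then $a_i$ has degree $2$. Hence the $c_i$ are distinct, and the new face of $H-v$ is bounded by a cycle of length $6$. The \emph{flip} at $v$ replaces $v$ by a vertex in this face joined to $c_1,c_2,c_3$. The result is a quadrangulation with the same number of vertices.

\begin{theorem}[Steinitz \cite{SR}; see also \cite{CE}]\label{thm:Steinitz}
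Every quadrangulation of $\Sp$ can be changed by finitely many flips into one with a vertex of degree $2$.
\end{theorem}

This is usually stated for the dual graph: a connected $4$--regular plane multigraph can be changed by triangle moves into one having a face with at most two sides. Triangle moves are dual to flips, and we stop as soon as such a face appears.

A space is \emph{mod $2$ acyclic} if it has the \v{C}ech cohomology of a point with coefficients in $\Z/2$. Such a space is nonempty and connected. For a manifold or a finite complex one may use singular homology instead.

\begin{theorem}[Smith; see {\cite[Chapter III]{Bredon}}]\label{thm:Smith}
If a finite $2$--group acts continuously on a finite-dimensional, metrizable, mod $2$ acyclic space, then the fixed set is mod $2$ acyclic.
\end{theorem}

\subsection{Intersections of unit balls}\label{subs:balls}

A \emph{contact pair} is a pair $(P,Q)$ of finite subsets of $\R^3$ such that $|p-q|\leq1$ for all $p\in P$ and $q\in Q$. Its \emph{contact graph} $H(P,Q)$ is the bipartite graph on the disjoint union of $P$ (black) and $Q$ (white) in which $p$ and $q$ are adjacent when $|p-q|=1$. An edge $e=pq$ carries the unit vector
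\[ u_e=p-q. \]
The pair is \emph{proper} if its contact graph is nonempty and all degrees are at least $2$. If $V$ has diameter $1$, then $(V,V)$ is a contact pair, and $H(V,V)$ is the double of the diameter graph.

The three lemmas below adapt arguments of \cite{Grunbaum,Heppes,Str,KMP,Swa} from one set to a pair of sets.

\begin{lemma}\label{lem:general}
Let $z$ be a vertex of the contact graph of a proper pair. The vectors $u_e$ of the edges at $z$ generate a pointed convex cone $C_z$, and they lie on distinct extreme rays of $C_z$. In particular, any three or fewer of them are linearly independent.
\end{lemma}

\begin{proof}
By symmetry assume $z=p\in P$. Let $e=pq$ be an edge. Choose a neighbor $p'\neq p$ of $q$, and put $a=p-p'$. For each edge $e'=pq'$ we have $1\geq|p'-q'|^2=|u_{e'}-a|^2$, that is,
\[ \langle u_{e'},a\rangle\geq\tfrac12|a|^2>0, \]
and the first inequality is an equality for $e'=e$. So $C_z$ is pointed. The linear function
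\[ u\longmapsto\langle u,a\rangle-\tfrac12|a|^2\langle u,u_e\rangle \]
vanishes at $u_e$ and is positive at every other $u_{e'}$. So $u_e$ spans an extreme ray.
\end{proof}

The edges at $z$ therefore have a unique cyclic order such that
\begin{equation}\label{eqn:det}
\det(u_e,u_{e'},u_{e''})>0\quad\text{for each cyclically ordered triple } e,e',e''.
\end{equation}
These orders form the \emph{natural rotation system} of a proper pair. Exchanging $P$ and $Q$ changes the sign of each $u_e$ and so reverses all the orders.

Let $\hP$ be the union of $P$ and the set of points of $B(Q)$ that lie on at least three of the spheres $S(q)$, $q\in Q$. Three distinct unit spheres have at most two common points, so $\hP$ is finite. If $(P,Q)$ is a proper pair, then so is $(\hP,Q)$.

\begin{lemma}\label{lem:complex}
Let $(P,Q)$ be a proper pair and let $N=|P|+|Q|$. Then $\partial B(Q)$ is a sphere with a regular cell decomposition in which
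\begin{itemize}
\item the $0$--cells are the points of $\hP$,
\item the open $1$--cells are circular arcs, whose union is the set of points of $B(Q)\setminus P$ lying on exactly two of the spheres, and
\item the closed $2$--cells are the facets $F_q$, which are spherically convex.
\end{itemize}
Its radial graph is $H(\hP,Q)$, and the rotation system seen from outside $B(Q)$ is the natural one. Consequently
\begin{equation}\label{eqn:count}
2N-4-e(H(P,Q))=\sum_{p\in\hP\setminus P}(\deg p-2),
\end{equation}
where every term on the right is positive.
\end{lemma}

\begin{proof}
The set $B(Q)$ contains two distinct points, and their midpoint is interior to each ball. Hence $B(Q)$ is a convex body, and its boundary is the union of the $F_q$.

The facet $F_q$ is the intersection of the caps $S(q)\cap B(q')$ for $q'\neq q$. Each of these caps is smaller than a hemisphere. Since $F_q$ contains two distinct points of $P$, the open great circle segment between them is interior to all the caps. So $F_q$ is a spherically convex closed disk. Its boundary consists of those of its points that lie on a second sphere. In particular, the facets have disjoint interiors.

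Near a point lying on exactly two spheres, $B(Q)$ coincides with the intersection of two balls. Each component of $\partial F_q\setminus\hP$ is therefore an open circular arc shared with exactly one other facet. Its endpoints are distinct, because $\partial F_q$ contains at least two points of $\hP$. This gives the cell decomposition. A point $p\in\hP$ lies on $\partial F_q$ exactly when $|p-q|=1$, so the radial graph is $H(\hP,Q)$.

At $q$, the counterclockwise order along the boundary of the convex disk $F_q$ satisfies \eqref{eqn:det}. At a point $p\in\hP$ of degree at least $3$, the tangent cone of $B(Q)$ is the polar cone of $C_p$. By Lemma \ref{lem:general} it has one two-dimensional face for each edge $e=pq$. This face is tangent to $F_q$ and has outer normal $u_e$. The outer normals of a pointed convex polyhedral cone, in the counterclockwise order of its faces, satisfy \eqref{eqn:det}. So the rotation system is the natural one.

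Finally, the quadrangulation $H(\hP,Q)$ has $2(|\hP|+|Q|)-4$ edges, which gives \eqref{eqn:count}.
\end{proof}

Let $U_z$ be the set of unit vectors in $C_z$. It is a convex spherical polygon or a segment.

\begin{lemma}\label{lem:normal}
Let $z$ and $z'$ be distinct vertices of the contact graph of a proper pair. Then $U_z\cap U_{z'}=\{u_e\}$ if $z$ and $z'$ are joined by an edge $e$, and $U_z\cap U_{z'}$ is empty otherwise.
\end{lemma}

\begin{proof}
Let $p\in P$ and $u\in U_p$. For an edge $e=pq$, the point $p$ maximizes $\langle\,\cdot\,,u_e\rangle$ on $B(q)$. Hence $p$ maximizes $\langle\,\cdot\,,u\rangle$ on $B(Q)$, and it is the only such point because $B(Q)$ is strictly convex. So the sets $U_p$ are pairwise disjoint. By symmetry, so are the sets $U_q$.

Suppose that also $u\in U_q$. The facet $F_q$ is spherically convex, so it contains $q+u$. This point maximizes $\langle\,\cdot\,,u\rangle$ on $B(q)$, and hence on $B(Q)$. Therefore $p=q+u$, so $e=pq$ is an edge and $u=u_e$.
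\end{proof}

\section{Realization spaces of contact pairs}\label{s:spaces}

In this section we describe all the contact pairs whose contact graph is a given quadrangulation of the sphere.

\subsection{The realization spaces}\label{subs:spaces}

Let $H$ be a connected bipartite plane graph, with its vertices colored black and white, and with all degrees at least $2$. Let $X(H)$ be the space of maps $x$ from the vertices of $H$ to $\R^3$ such that
\begin{enumerate}
\item[(R1)] $x$ is injective on each color class;
\item[(R2)] for $b$ black and $w$ white, $|x_b-x_w|\leq1$, with equality exactly when $bw$ is an edge;
\item[(R3)] the natural rotation system is that of $H$.
\end{enumerate}
For a given $x$, we write $P$ and $Q$ for the images of the black and white vertices. These two sets are allowed to intersect.

The group $\E$ acts properly on $X(H)$. The image of a cycle of $H$ does not lie on a line, since the two neighbors of an extreme point would then coincide. Hence the action is free. Put
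\[ Y(H)=X(H)/\E. \]
The space $X(H)$ is unchanged if we exchange the colors and reverse the orientation of $\Sp$. So it suffices to prove the next two lemmas for black vertices.

\subsection{The effect of the two moves}\label{subs:moves}

\begin{lemma}\label{lem:two}
Let $H$ be a quadrangulation of $\Sp$ with more than four vertices, and let $b$ be a vertex of degree $2$. Then $H-b$ is a quadrangulation, and $Y(H)$ is homeomorphic to $Y(H-b)\times(0,1)$.
\end{lemma}

\begin{proof}
Assume that $b$ is black. Its two faces are $bwb'w'$ and $bwb''w'$. Here $b'\neq b''$, since otherwise these two faces would cover the sphere. So $H-b$ is a quadrangulation with the new face $f=b'wb''w'$.

Restriction maps $X(H)$ to $X(H-b)$. Let $x\in X(H-b)$. By \eqref{eqn:count} we have $\hP=P$. By (R3) and Lemma \ref{lem:complex}, the plane graph $H-b$ is the radial graph of $\partial B(Q)$. Let $\varepsilon$ be the open $1$--cell corresponding to $f$.

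In any extension of $x$ to $H$, the point $x_b$ belongs to $B(Q)\setminus P$ and lies on exactly two spheres, so it belongs to an open $1$--cell. Conversely, adding a point of an open $1$--cell to $P$ subdivides that cell, and inserts a vertex of degree $2$ in the corresponding face of the radial graph. The result has the edges and the rotation system of $H$ exactly when this face is $f$. Thus the extensions of $x$ correspond to the points of $\varepsilon$.

The arc $\varepsilon$ runs from $x_{b'}$ to $x_{b''}$ on the circle $S(x_w)\cap S(x_{w'})$. Its direction around the axis $x_{w'}-x_w$ is fixed by the side on which the facet of $w$ lies, and this side is prescribed by the plane graph. Parametrizing $\varepsilon$ proportionally to arc length gives an $\E$--equivariant homeomorphism $X(H)\cong X(H-b)\times(0,1)$.
\end{proof}

\begin{lemma}\label{lem:three}
If two quadrangulations $H$ and $H'$ of $\Sp$ differ by a flip, then $Y(H)$ and $Y(H')$ are homeomorphic.
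\end{lemma}

\begin{proof}
Both are obtained by inserting a vertex of degree $3$ in the same plane graph $H_0$. One face of $H_0$ is bounded by a cycle of length $6$, and the others by cycles of length $4$. We show that the restriction $X(H)\to X(H_0)$ is a homeomorphism; the same argument applies to $H'$. Assume that the inserted vertex $b$ is black.

If $H_0$ has $N$ vertices, then it has $2N-5$ edges. Let $x\in X(H_0)$. By \eqref{eqn:count}, the set $\hP\setminus P$ consists of a single point $p$, of degree $3$. By Lemma \ref{lem:complex} and (R3), the graph $H(\hP,Q)$ is a quadrangulation, and deleting $p$ from it leaves the plane graph $H_0$. So $p$ lies in the hexagonal face and is joined to its three white corners. Thus $x_b=p$ extends $x$ to a point of $X(H)$.

The extension is unique, because $x_b$ must belong to $\hP\setminus P$. It depends continuously on $x$, because $p$ is the transverse intersection point of three unit spheres selected by \eqref{eqn:det}.
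\end{proof}

\begin{theorem}\label{thm:cell}
If $H$ is a quadrangulation of $\Sp$ with $N$ vertices, then $Y(H)$ is homeomorphic to $\R^{N-2}$.
\end{theorem}

\begin{proof}
If $N=4$, then $H$ is a cycle $bwb'w'$ and (R3) is vacuous. Each orbit of $\E$ contains exactly one map of the form
\[ x_w=-x_{w'}=(0,0,t),\quad x_b=\sqrt{1-t^2}\,(1,0,0),\quad x_{b'}=\sqrt{1-t^2}\,(\cos\theta,\sin\theta,0). \]
Conditions (R1) and (R2) hold exactly for $0<t<1$ and $0<\theta<2\pi$. So $Y(H)\cong\R^2$.

Let $N>4$. By Theorem \ref{thm:Steinitz} and Lemma \ref{lem:three}, we may assume that $H$ has a vertex of degree $2$. Lemma \ref{lem:two} and induction finish the proof.
\end{proof}

When $H$ is the radial graph of a $3$--connected plane graph, the fact that $Y(H)$ is nonempty is the theorem of \cite{ALN}.

\section{The symmetric realizations}\label{s:symmetric}

We now look for contact pairs with $P=Q$. We first study them infinitesimally, and then find them as the fixed points of an involution of the cell $Y(H)$.

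\subsection{The contact equations and the diameter equations}\label{subs:equations}

For a bipartite graph $H$, the \emph{contact equations} are
\[ \Phi_{bw}(x)=\tfrac12\bigl(|x_b-x_w|^2-1\bigr)=0\quad\text{for each edge } bw. \]
Let $\Phi_H$ be the map with these components. Divide the columns of its Jacobian matrix into blocks of three, one for each vertex. At a solution, the row of the edge $e=bw$ is
\begin{equation}\label{eqn:row}
(0,\dots,0,\underbrace{u_e}_{\text{block } b},0,\dots,0,\underbrace{-u_e}_{\text{block } w},0,\dots,0).
\end{equation}
For any graph $G$, the \emph{diameter equations} are
\[ \Psi_{vw}(y)=\tfrac12\bigl(|y_v-y_w|^2-1\bigr)=0\quad\text{for each edge } vw, \]
and they define a map $\Psi_G$.

Let $H$ be the double of $G$. Given $y$, define $\hat y$ by $\hat y_{v^+}=\hat y_{v^-}=y_v$. Then $\Psi_G(y)=0$ if and only if $\Phi_H(\hat y)=0$. Write a tangent vector at $\hat y$ as $\dot x_{v^\pm}=\xi_v\pm\eta_v$. For each edge $vw$ of $G$,
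\begin{equation}\label{eqn:split}
\begin{split}
\tfrac12\bigl(D\Phi_{v^+w^-}+D\Phi_{w^+v^-}\bigr)(\dot x)&=\langle y_v-y_w,\ \xi_v-\xi_w\rangle=D\Psi_{vw}(\xi),\\
\tfrac12\bigl(D\Phi_{v^+w^-}-D\Phi_{w^+v^-}\bigr)(\dot x)&=\langle y_v-y_w,\ \eta_v+\eta_w\rangle.
\end{split}
\end{equation}
Thus $D\Psi_G$ at $y$ is a direct summand of $D\Phi_H$ at $\hat y$.

\subsection{The main theorem}\label{subs:main}

Let $G\subset\RP$ be a nonbipartite quadrangulation. Its preimage $H\subset\Sp$ is a quadrangulation, which we identify with the double of $G$. Define
\[ Z(G)=\{\,y \mid \hat y\in X(H)\,\}\qquad\text{and}\qquad \cR(G)=Z(G)/\E. \]
By (R1) and (R2), each $y\in Z(G)$ is injective, and its image is a set of diameter $1$ with diameter graph $G$. Condition (R3) says that the diameters at each point are arranged as the embedding prescribes.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n$ vertices embedded in $\RP$. Assume that
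\begin{enumerate}
\item[$(C1)$] $G$ is a quadrangulation, and
\item[$(C2)$] $G$ is not bipartite.
\end{enumerate}
Then $\cR(G)$ is a mod $2$ acyclic smooth manifold of dimension $n-4$. In particular, it is nonempty and connected.
\end{theorem}

\subsection{The main lemma}\label{subs:lemma}

The following notion is modeled on the weak orderability of Choi and Lee \cite{CL}. Steinitz used an ordering of this kind for the incidences of a convex polyhedron \cite{SR}.

\begin{definition}
A contact pair is \emph{weakly orderable} if the vertices of its contact graph can be listed as $z_1,\dots,z_N$ so that, for each $i$, the vectors $u_e$ of the edges joining $z_i$ to later vertices are linearly independent.
\end{definition}

\begin{lemma}\label{lem:rank}
Every contact pair is weakly orderable. If $y$ is a set of diameter $1$ in $\R^3$ with diameter graph $G$, then $D\Psi_G$ at $y$ has rank $e(G)$.
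\end{lemma}

\begin{proof}
We claim that every nonempty contact graph has a vertex at which the vectors $u_e$ are linearly independent. This is clear if some vertex has degree at most $1$. Otherwise the pair is proper. By \eqref{eqn:count} its average degree is then less than $4$, so some vertex has degree at most $3$, and Lemma \ref{lem:general} applies. Call this vertex $z_1$ and delete it. What remains is again a contact pair, and repeating the argument gives the ordering.

Let $H$ be the contact graph. Group the rows \eqref{eqn:row} according to the earlier endpoint of the edge. Then
\[
D\Phi_H=\begin{bmatrix}
A_1&*&\cdots&*\\
0&A_2&\cdots&*\\
\vdots&\vdots&\ddots&\vdots\\
0&0&\cdots&A_N
\end{bmatrix},
\]
where $A_i$ has three columns and at most three rows, possibly none. Up to sign, these rows are the vectors of the edges joining $z_i$ to later vertices, so they are independent. Hence $D\Phi_H$ is surjective.

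Apply this to the contact pair $\hat y$. By \eqref{eqn:split}, $D\Psi_G$ is surjective as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subs:proof}

Let $H\subset\Sp$ be the preimage of $G$. The proof has four steps.
\begin{enumerate}
\item[1.] $\cR(G)$ is a smooth manifold of dimension $n-4$ if it is nonempty.
\item[2.] The map $x\mapsto x\circ\tau$ induces an involution $\iota$ of $Y(H)$.
\item[3.] The fixed set of $\iota$ is homeomorphic to $\cR(G)$.
\item[4.] The fixed set of $\iota$ is mod $2$ acyclic.
\end{enumerate}

\smallskip\noindent\emph{Step 1.}
Apart from the diameter equations, the conditions defining $Z(G)$ are strict inequalities. So $Z(G)$ is open in $\Psi_G^{-1}(0)$. By Lemma \ref{lem:rank} it is a smooth manifold of dimension $3n-(2n-2)=n+2$. The six-dimensional group $\E$ acts on it smoothly, freely and properly.

\smallskip\noindent\emph{Step 2.}
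Let $x\in X(H)$. Clearly $x\circ\tau$ satisfies (R1) and (R2). Since $\tau$ exchanges the colors,
\begin{equation}\label{eqn:tau}
u_e(x\circ\tau)=-u_{\tau e}(x).
\end{equation}
This changes the sign of the determinants in \eqref{eqn:det}. But $\tau$ also reverses the cyclic orders, so $x\circ\tau$ satisfies (R3). The map $x\mapsto x\circ\tau$ commutes with $\E$, and so descends to $Y(H)$.

\smallskip\noindent\emph{Step 3.}
The map $y\mapsto\hat y$ identifies $Z(G)$ with the closed $\E$--invariant subset of $X(H)$ on which $x\circ\tau=x$. We must show that every fixed point of $\iota$ comes from this subset.

Suppose that $x\circ\tau=g\circ x$ with $g\in\E$. Then $g^2\circ x=x$, so $g^2=1$ because the action is free. Assume that $g\neq1$. Then $g$ is a rotation by $\pi$. If $g_0$ is its linear part, then $r=-g_0$ is the reflection in a plane $\Pi$ through the origin. By \eqref{eqn:tau} we have $u_{\tau e}(x)=r\,u_e(x)$ for each edge $e$, and hence
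\[ U_{\tau z}=r\,U_z\quad\text{for each vertex } z \text{ of } H. \]
The union of the sets $U_z$ is connected, because $H$ is connected and the sets of adjacent vertices meet. This union is invariant under $r$, so it contains a point $u\in\Pi$. Choose $z$ with $u\in U_z$. Then $u=ru$ also belongs to $U_{\tau z}$. By Lemma \ref{lem:normal}, the vertices $z$ and $\tau z$ are adjacent. This is impossible in the double of a graph. Therefore $g=1$.

\smallskip\noindent\emph{Step 4.}
By Theorem \ref{thm:cell}, the space $Y(H)$ is homeomorphic to $\R^{2n-2}$. Now apply Theorem \ref{thm:Smith} to $\iota$. \qed

\subsection{Proofs of Corollaries \ref{cor:diameter} and \ref{cor:Reuleaux}}\label{subs:corollaries}

\begin{proof}[Proof of Corollary \ref{cor:diameter}]
For necessity we recall the construction of Swanepoel \cite{Swa}. Let $G$ be the diameter graph of $V$. A vertex of degree at most $1$ can always be added to a parity embedding, so we may delete such vertices until none is left. If the graph is not then empty, the pair $(V,V)$ is proper, and $U_{v^-}=-U_{v^+}$ for each $v$.

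Draw each vertex $z$ of the double at the normalized sum of the vectors $u_e$ of its edges. This is a relative interior point of $U_z$. Draw each edge $e=bw$ as two great circle segments, from $b$ to $u_e$ in $U_b$ and from $u_e$ to $w$ in $U_w$. By Lemmas \ref{lem:general} and \ref{lem:normal} this embeds the double in the unit sphere. The antipodal map preserves the drawing and exchanges $v^+$ with $v^-$. So the quotient is a parity embedding of $G$.

Conversely, suppose that $G$ has an edge and a parity embedding. By Lemma \ref{lem:extend} below, $G$ is a subgraph of a nonbipartite quadrangulation of $\RP$. Realize that quadrangulation by Theorem \ref{thm:main}, and keep only the points corresponding to vertices of $G$. We obtain a set $y$ of diameter $1$ whose diameter graph $G'$ contains $G$ as a spanning subgraph. By Lemma \ref{lem:rank}, the map $\Psi_{G'}$ is a submersion at $y$. So there is $y'$ arbitrarily near $y$ such that $\Psi_{vw}(y')=0$ for the edges of $G$ and $\Psi_{vw}(y')<0$ for the other edges of $G'$. If $y'$ is near enough, then its points are distinct and all the remaining distances are less than $1$. Its diameter graph is $G$.

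Finally, suppose that a graph $G$ with a parity embedding has $n$ vertices and $2n-2>0$ edges. Its double is a bipartite plane graph with $N=2n$ vertices and $2N-4$ edges, and hence a quadrangulation. Since $v^+$ and $v^-$ are not adjacent, no face contains both. So $G$ is a quadrangulation of $\RP$. It is not bipartite, because its double is connected. The converse is part of Theorem \ref{thm:main}.
\end{proof}

\begin{lemma}\label{lem:extend}
A nonempty graph with a parity embedding is a subgraph of a nonbipartite quadrangulation of $\RP$.
\end{lemma}

\begin{proof}
Add arcs inside the faces, with endpoints at vertices, until every face is a disk. Subdivide each new arc by two new vertices if a lift of the arc to $\Sp$ has endpoints of different colors, and by three new vertices otherwise. The result is a simple graph. The coloring extends to its preimage, with $\tau$ exchanging the colors, so we still have a parity embedding. As the faces are disks, the graph contains a one-sided cycle, and this cycle is odd.

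The boundary walk $a_1\cdots a_{2k}$ of a face has even length because it lifts to $\Sp$. Also $k\geq2$, because the graph is simple, connected and not a tree. Inside the face draw a new cycle $c_1\cdots c_{2k}$ and the edges $a_ic_i$. Inside this cycle add one more vertex, joined to $c_2,c_4,\dots,c_{2k}$. After doing so in every face we have a simple graph all of whose faces are bounded by cycles of length $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Reuleaux}]
Let $G$ be the graph on the vertices of $M$ in which $v$ and $w$ are adjacent when $v\in\sigma(w)$. Let $H$ be the radial graph of $M$. Setting $v^+=v$ and $v^-=\sigma(v)$ identifies $H$ with the double of $G$.

Two faces of a $3$--connected plane graph that have two common vertices share an edge joining them. So every cycle of length $4$ in $H$ bounds a face. The automorphism exchanging $v^+$ and $v^-$ therefore extends to a cellular involution of $\Sp$. It preserves no vertex. It preserves no edge or face either, since otherwise some $v^+$ would be adjacent to $v^-$. Hence it acts freely, and the quotient is $\RP$, quadrangulated by $G$. The graph $G$ is not bipartite because $H$ is connected. So Theorem \ref{thm:main} applies.

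Let $y\in Z(G)$, and let $V$ be its image. Apply Lemma \ref{lem:complex} to $(V,V)$. By \eqref{eqn:count}, the $0$--cells of $\partial B(V)$ are the points of $V$, and by (R3) the radial graph is $H$. So the cell decomposition is that of $M$, with $F_v=\sigma(v)$. All degrees in $M$ are at least $3$, so the $0$--cells are exactly the vertices of $B(V)$. Thus $B(V)$ is a Reuleaux polyhedron of type $(M,\sigma)$.

Conversely, let $y$ be the vertex set of a Reuleaux polyhedron of this type. Then $\hat y$ satisfies (R1) and (R2). By Lemma \ref{lem:complex}, its natural rotation system is that of $H$ or the reverse one. So exactly one of $y$ and $-y$ belongs to $Z(G)$. The space of congruence classes is therefore $\cR(G)$.
\end{proof}

\section{Examples}\label{s:examples}

We construct realizations with full symmetry, and then show what fails without $(C2)$ and in dimension four.

\subsection{Realizations with full symmetry}

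The fixed point argument at the end of the following proof is classical; see Oliver \cite{Oliver}.

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
Let $K$ be the group of automorphisms of $G$ that permute the faces. It acts simplicially on the barycentric subdivision of $\RP$. Each $k\in K$ has two lifts to $\Sp$, and exactly one of them preserves the colors of $H$. Put $s(k)=1$ if this lift preserves the orientation, and $s(k)=-1$ otherwise. The formula
\[ k\cdot y=s(k)\,y\circ k^{-1} \]
preserves (R1)--(R3) and defines a smooth action of $K$ on $\cR(G)$. A fixed point of this action is a realization as required. For the graph $G$ associated with $(M,\sigma)$, the automorphisms of $M$ commuting with $\sigma$ belong to $K$. So both statements follow once we find a fixed point.

We first pass to a compact space. Consider the $K$--invariant function
\[ \varphi(y)=\sum\frac{1}{|y_v-y_w|^2\,\bigl(1-|y_v-y_w|^2\bigr)} \]
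on $\cR(G)$, where the sum is over the nonadjacent pairs of distinct vertices. If $\varphi$ is bounded on a sequence, then after translations a subsequence converges to a map $y$ such that $\hat y$ satisfies (R1) and (R2). By Lemma \ref{lem:general}, the determinants in \eqref{eqn:det} do not vanish in the limit, so (R3) holds too. Thus $\varphi$ is proper. It is smooth and semialgebraic on $Z(G)$, so it has finitely many critical values. For large $c$, the set $L=\{\varphi\leq c\}$ is therefore a compact $K$--invariant manifold with boundary and a deformation retract of $\cR(G)$. It is mod $2$ acyclic by Theorem \ref{thm:main}, and it has an equivariant triangulation by Illman \cite{Illman}.

Next we examine $K$. The finite group $\widetilde K$ of all lifts is conjugate, as a group of homeomorphisms of $\Sp$, to a subgroup of $O(3)$. The free involution $\tau$ corresponds to $-I$. So $K$ is isomorphic to a finite subgroup of $SO(3)$. Suppose that $K\cong A_5$. Then $\widetilde K$ is the full icosahedral group, whose only subgroup of index two consists of the rotations. So every reflection in $\widetilde K$ exchanges the colors. A fixed point of a rotation of order $5$ must be a vertex of $H$, because the faces are quadrilaterals. This point is also fixed by a reflection, which is a contradiction.

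Thus $K$ is cyclic, dihedral, $A_4$ or $S_4$. In each case there are subgroups $K_1\trianglelefteq K_2\trianglelefteq K$ such that $K_1$ is a $2$--group, $K_2/K_1$ is cyclic and $K/K_2$ has order at most $2$. By Theorem \ref{thm:Smith}, the finite complex $L^{K_1}$ is mod $2$ acyclic, so it has the rational homology of a point. The Lefschetz formula for a generator of $K_2/K_1$ gives $\chi(L^{K_2})=1$. Finally,
\[ \chi(L^K)\equiv\chi(L^{K_2})\equiv1\pmod 2, \]
and so $L^K$ is nonempty.
\end{proof}

\subsection{A quadrangulation violating $(C2)$}

The quotient of the rhombic dodecahedron by the antipodal map is a quadrangulation of $\RP$ with graph $K_{3,4}$. It has $n=7$ vertices and $2n-2=12$ edges, so it obeys V\'azsonyi's bound. It is not a diameter graph in $\R^3$, since three distinct unit spheres have at most two common points.

\subsection{An example in dimension four}

By Corollary \ref{cor:diameter}, every subgraph of a diameter graph in $\R^3$ is again one, provided that it has an edge. This is false in $\R^4$.

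Following the well-known construction of Lenz, take two circles of radius $1/\sqrt2$ about the origin in orthogonal planes, and choose four points on a short arc of each. The diameter graph is $K_{4,4}$. Now let $a_1,\dots,a_4,b_1,\dots,b_4$ be any distinct points of $\R^4$ with $|a_i-b_j|=1$ for $(i,j)\neq(4,4)$. The points at distance $1$ from $a_1,a_2,a_3$ form a circle, which contains all the $b_j$. The sphere of radius $1$ about $a_4$ contains three points of this circle, and hence all of it. So $|a_4-b_4|=1$. Thus $K_{4,4}$ with one edge removed is not a diameter graph in $\R^4$, and Lemma \ref{lem:rank} does not extend to that dimension.

\end{document}
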